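\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathrm B}

\title{Exact asymptotics of positive solutions to a critical singularly perturbed $p$-Laplacian problem in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the behaviour as $\eps\to0$ of all positive solutions vanishing at infinity of
$$-\Delta_pu+\eps u^{p-1}-u^{q-1}+u^{l-1}=0\qquad\text{in }\R^N$$
in the critical case $q=p^*:=\frac{pN}{N-p}$, for every $1<p<N$ and every $l>p^*$. We find the leading term of $\max u$ with its constant, the exact order and sign of the remainder, and an approximation of $u$ whose relative error tends to zero uniformly in $\R^N$. In particular we prove the two-sided bounds conjectured by Albalawi, Mercuri and Moroz. The leading order description extends to the joint limit $(q,\eps)\to(p^*,0)$, with no relation between the two parameters.
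\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the limit $\eps\to0$ for positive solutions of
\begin{equation}\tag{$P_\eps$}\label{P}
-\Delta_pu+\eps u^{p-1}-u^{q-1}+u^{l-1}=0\qquad\text{in }\R^N,
\end{equation}
where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, $N\ge2$, $1<p<N$ and $p<q<l$. The exponent $q$ will be equal or close to the Sobolev exponent $p^*=\frac{pN}{N-p}$.

A \emph{positive solution} means a positive function $u\in C^1(\R^N)$ which solves \eqref{P} in the sense of distributions and tends to zero at infinity. Neither symmetry nor a bound on the energy is assumed. Every positive weak solution in $W^{1,p}(\R^N)\cap L^l(\R^N)$ is of this kind: testing with $(u-1)_+$ gives $u\le1$, and then $u$ is $C^1$ and uniformly continuous by \cite{DiB,Tol}. This applies in particular to \emph{groundstates}, the positive solutions which minimise
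$$\mathcal E_\eps(u):=\frac1p\|\nabla u\|_p^p+\frac\eps p\|u\|_p^p-\frac1q\|u\|_q^q+\frac1l\|u\|_l^l$$
among nontrivial solutions. Groundstates exist for all small $\eps>0$, see \cite{BL} for $p=2$ and \cite[Theorem 2.1]{AMM} in general.

For $p=2$, Muratov and Vanden-Eijnden \cite{MV} showed by formal expansions that the cases $q<p^*$, $q=p^*$ and $q>p^*$ lead to different limits, and computed the rates and constants in the critical case. Moroz and Muratov \cite{MM} proved convergence in all three cases, with two-sided bounds for the critical rates. Lewin and Rota Nodari \cite{LR} used these results to study the mass of the groundstates.

Albalawi, Mercuri and Moroz \cite{AMM} treated groundstates for $p\ne2$. Their main result is that for $q=p^*$ there is a scale $\lambda_\eps$ such that $\lambda_\eps^{(N-p)/p}u_\eps(\lambda_\eps x)$ converges in $D^{1,p}(\R^N)$ to a solution of
\begin{equation}\tag{$R_*$}\label{EF}
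-\Delta_pU=U^{p^*-1}\qquad\text{in }\R^N.
\end{equation}
They obtained the order of $\lambda_\eps$ and of $u_\eps(0)$, and convergence in $L^l$ and $C^{1,\gamma}_{loc}$, provided that
\begin{equation}\label{range}
1<p<\sqrt N,\qquad\text{or}\qquad N\ge4\ \text{ and }\ \sqrt N\le p<\tfrac{N+1}2 .
\end{equation}
Outside this range their upper and lower bounds do not match. They conjectured \cite[Remark 2.7]{AMM} that the restriction $p<\frac{N+1}{2}$, which comes from an explicit lower barrier, can be removed.

We prove this conjecture and replace the two-sided bounds by exact asymptotics, valid for all positive solutions (Theorem \ref{main}). We then find the exact order and sign of the remainder, again for all $N$, $p$ and $l$ (Theorem \ref{rem}). Finally we describe the transition between the three regimes by letting $q\to p^*$ and $\eps\to0$ independently (Theorem \ref{near}).

The proofs rest on the radial equation. The general scheme is to bound the solution from above by a solution of \eqref{EF} and then pass to the limit in Poho\v zaev's identity. It goes back to Atkinson and Peletier \cite{AP} and, for the $p$-Laplacian, to Knaap and Peletier \cite{KP}; the monotone quantity in Lemma \ref{poh} is of the kind used there. The closest application of this scheme is due to Gazzola and Serrin \cite{GS} and Gazzola, Peletier, Pucci and Serrin \cite{GPPS}. They found the exact behaviour as $q\uparrow p^*$, at the origin and away from it, for the equation without the term $u^{l-1}$. We show that the monotonicity survives the addition of this term, on both sides of $p^*$. In place of the barrier of \cite{AMM} we use the fundamental solution of
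\begin{equation}\tag{$R_\infty$}\label{out}
-\Delta_pG+G^{p-1}=0\qquad\text{in }\R^N\setminus\{0\},
\end{equation}
and compare logarithmic derivatives through a Riccati equation. This needs no restriction on $p$.

\subsection*{Asymptotic notation}

We write $A\lesssim B$ if $A\le CB$ whenever the parameters are close enough to their limit, with $C$ independent of $\eps$, of $q$ and of the space variable. We write $A\sim B$ if $A\lesssim B\lesssim A$, and $A\simeq B$ if $A/B\to1$. The letters $C,c$ denote positive constants of this kind. The symbols $O$ and $o$ carry no information on signs.

\section{Main results}

We first record that positive solutions are radial.

\begin{proposition}\label{sym}
Let $N\ge2$, $1<p<N$, $p<q<l$ and $\eps>0$. Every positive solution of \eqref{P} belongs to $W^{1,p}(\R^N)$, is bounded by $1$, and after a translation is a nonincreasing function of $|x|$.
\end{proposition}

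For $p\le2$ the symmetry is classical \cite{GNN,DPR}. For general $p$ it is an application of Brock's method \cite{Br1}, carried out in Appendix \ref{app}. From now on all solutions are centred at the origin.

Throughout the paper
$$p':=\frac p{p-1},\quad \kappa:=\frac{N-p}{p-1},\quad m:=\frac{N-p}p,\quad n:=\frac N{p'},\quad \nu:=\min\{p,\kappa\},\quad r_0:=(N\kappa^{p-1})^{1/p}.$$
The difference $p-\kappa$ has the sign of $p-\sqrt N$. We shall often use the identities
$$\kappa=p'm,\qquad N=p^*m=n+m+1,\qquad N-\kappa p=p-\kappa,\qquad \kappa(p^*-p)=p+p',\qquad\kappa(p^*-1)=N+p'.$$
The radial solution of \eqref{EF} with $U(0)=1$ and its moments are
$$U(r):=\big(1+(r/r_0)^{p'}\big)^{-m},\qquad I_s:=\int_0^\infty U^sr^{N-1}dr=\frac{r_0^N}{p'}\,\B(n,ms-n)\quad(s>N/\kappa),$$
where $\B$ is the Beta function. Equation \eqref{out} has exactly one positive radial solution $G$ with $G'<0$ and $s^\kappa G(s)\to1$ as $s\to0$, see Section \ref{lim}. We set
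$$\Phi(s):=s^\kappa G(s),\quad\Phi(0):=1,\qquad J:=\int_0^\infty G^ps^{N-1}ds .$$
The number $J$ depends only on $N$ and $p$, and is finite precisely when $p>\sqrt N$. For example, $\Phi(s)=e^{-s}$ and $J=\frac12$ if $N=3$ and $p=2$.

\subsection{Critical case $q=p^*$}

Let $k:=\frac{l(p^*-p)}{p(l-p^*)}$ and
\begin{equation}\label{aeps}
a_\eps:=\begin{cases}
\Big(\dfrac{kI_p}{I_l}\,\eps\Big)^{\frac1{l-p}},&1<p<\sqrt N,\\[3mm]
\Big(\dfrac{l\,r_0^N}{(N-p)(l-p)I_l}\,\eps\log\dfrac1\eps\Big)^{\frac1{l-p}},&p=\sqrt N,\\[3mm]
\Big(\dfrac{k\,r_0^{\kappa p}J}{I_l}\,\eps^{\kappa/p}\Big)^{\frac1{l-p^*+p'}},&\sqrt N<p<N,
\end{cases}
\qquad\quad\lambda_\eps:=r_0\,a_\eps^{-1/m}.
\end{equation}

\begin{theorem}\label{main}
Let $N\ge2$, $1<p<N$, $p^*=q<l$, and let $(u_\eps)$ be any family of positive solutions of \eqref{P}. As $\eps\to0$ we have $u_\eps(0)\simeq a_\eps$, and
\begin{equation}\label{profile}
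u_\eps(x)=(1+o(1))\,a_\eps\,U\big(a_\eps^{1/m}|x|\big)\,\Phi\big(\eps^{1/p}|x|\big)\qquad\text{uniformly in }x\in\R^N.
\end{equation}
The functions $\lambda_\eps^mu_\eps(\lambda_\eps x)$ converge to $U_1(x):=r_0^m(1+|x|^{p'})^{-m}$ in $D^{1,p}(\R^N)$, in $L^s(\R^N)$ for $N/\kappa<s\le\infty$, and in $C^{1,\gamma}_{loc}(\R^N)$ for $0<\gamma<\min\{1,\frac1{p-1}\}$. If the $u_\eps$ are groundstates and $S_*$ is the Sobolev constant, then
\begin{equation}\label{energy}
\mathcal E_\eps(u_\eps)-\frac1NS_*^{N/p}\simeq\frac1l\Big(1+\frac{m(l-p^*)}\nu\Big)\|U\|_l^l\;a_\eps^{l-p^*}.
\end{equation}
\end{theorem}

\begin{remark}
In the three cases of \eqref{aeps}, $\lambda_\eps$ is a constant multiple of
$$\eps^{-\frac{p^*-p}{p(l-p)}},\qquad\Big(\eps\log\frac1\eps\Big)^{-\frac{p^*-p}{p(l-p)}},\qquad\eps^{-\frac1{(l-p^*)(p-1)+p}}.$$
Thus \cite[Theorem 2.5]{AMM} holds without the restriction \eqref{range}, which settles all the cases left open in \cite[Remark 2.7]{AMM}. (The exponent $\frac l{l-p}$ given there for $u_\eps(0)$ is a misprint for $\frac1{l-p}$.)
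\end{remark}

The remainder is governed by the ratio $\mu_\eps:=\eps^{1/p}\lambda_\eps\to0$ of the two length scales in \eqref{profile}. For $i,j>0$ put
$$\Theta(i,j):=\mu_\eps^{\min\{i,j\}}\quad\text{if }i\ne j,\qquad\Theta(i,i):=\mu_\eps^i\log\frac1{\mu_\eps}.$$

\begin{theorem}\label{rem}
For every family of positive solutions as in Theorem \ref{main},
\begin{equation}\label{rem1}
1-\frac{u_\eps(0)}{a_\eps}\sim\begin{cases}\Theta(p,\kappa-p),&1<p<\sqrt N,\\ \Theta\big(p',\min\{\kappa,p-\kappa\}\big),&\sqrt N<p<N,\end{cases}
\end{equation}
whereas
\begin{equation}\label{rem2}
\frac{u_\eps(0)}{a_\eps}-1\simeq\frac{p^*-p}{(l-p^*)(l-p)}\,\frac{\log\log(1/\eps)}{\log(1/\eps)}\qquad\text{if }p=\sqrt N.
\end{equation}
Moreover, for all $1<p<N$,
\begin{equation}\label{rem3}
\sup_{x\in\R^N}\Big|\frac{u_\eps\big(u_\eps(0)^{-1/m}x\big)}{u_\eps(0)}-U(|x|)\Big|\sim a_\eps^{l-p^*}.
\end{equation}
\end{theorem}

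\begin{remark}
The bounds \eqref{rem1} are two-sided, so there is no value of $l$ for which the second order term cancels. We do not compute its coefficient when $p\ne\sqrt N$. To our knowledge Theorem \ref{rem} is new also for $p=2$.
\end{remark}

\subsection{Nearly critical case $q\to p^*$}

For $\mu>0$ define
$$M(\mu):=\begin{cases}I_p\,\mu^p,&1<p<\sqrt N,\\ r_0^N\mu^p\log(e+1/\mu),&p=\sqrt N,\\ r_0^{\kappa p}J\mu^\kappa,&\sqrt N<p<N,\end{cases}$$
and let $M(0):=0$. As $M$ increases from $0$ to $\infty$, the equation
\begin{equation}\label{reduced}
\frac{p^*-p}p\,M\big(\eps^{1/p}a^{-(q-p)/p}\big)+\frac{q-p^*}{p^*}\,I_{p^*}=\frac{l-p^*}l\,I_l\,a^{l-q}
\end{equation}
has exactly one positive root $a=a_{q,\eps}$ if $\eps>0$, and also if $\eps=0$ and $q>p^*$.

\begin{theorem}\label{near}
Let $N\ge2$, $1<p<N$ and $l>p^*$ be fixed, and let $u_{q,\eps}$ be positive solutions of \eqref{P} with $\eps>0$. As $(q,\eps)\to(p^*,0)$ we have $u_{q,\eps}(0)\simeq a_{q,\eps}$, and
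$$u_{q,\eps}(x)=(1+o(1))\,a_{q,\eps}\,U\big(a_{q,\eps}^{(q-p)/p}|x|\big)\,\Phi\big(\eps^{1/p}|x|\big)\qquad\text{uniformly in }x\in\R^N.$$
For $\eps=0$, radially nonincreasing positive solutions $u_{q,0}\in D^{1,p}(\R^N)$ satisfy
\begin{equation}\label{zero}
u_{q,0}(0)^{l-p^*}\simeq\frac{l\,I_{p^*}}{p^*(l-p^*)I_l}\,(q-p^*)\qquad\text{as }q\downarrow p^*.
\end{equation}
\end{theorem}

\begin{remark}
The critical regime occupies the window $|q-p^*|\lesssim a_\eps^{l-p^*}$. Indeed, if $(q-p^*)a_\eps^{p^*-l}\to\sigma\in\R$, then the substitution $a=ta_\eps$ in \eqref{reduced} shows that $u_{q,\eps}(0)/a_\eps$ tends to the positive root of
$$t^{l-p^*}-t^{-\nu/m}=\frac{l\,I_{p^*}}{p^*(l-p^*)I_l}\,\sigma .$$
The order of magnitude in \eqref{zero} was obtained in \cite[Remark 2.4]{MM} for $p=2$ and $l>\frac{N(N+2)}{2(N-2)}$.
\end{remark}

\subsection{Organisation of the paper}

Section \ref{pos} contains the identities satisfied by positive solutions, and Section \ref{lim} the facts about \eqref{EF} and \eqref{out} that we need. Theorems \ref{main} and \ref{near} are proved in Section \ref{lead}, and Theorem \ref{rem} in Section \ref{second}. Appendix \ref{app} contains the proof of Proposition \ref{sym}.

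\section{Positive solutions to \eqref{P}}\label{pos}

From now on $l>p^*$.

\subsection{Rescaling and decay}

Given a positive solution $u$ with $\eps>0$, we set
\begin{equation}\label{resc}
a:=u(0),\qquad v(r):=a^{-1}u\big(a^{-(q-p)/p}r\big),\qquad\beta:=a^{l-q},\qquad\mu:=\eps^{1/p}a^{-(q-p)/p}.
\end{equation}
Then $v(0)=1$, $v'\le0$, $\beta\le1$ and $\eps=\mu^p\beta^{(q-p)/(l-q)}$. The equation becomes
\begin{equation}\label{ode}
r^{N-1}|v'|^{p-1}=\int_0^rf(v)\,t^{N-1}dt,\qquad f(v):=v^{q-1}-\beta v^{l-1}-\mu^pv^{p-1}.
\end{equation}
In particular $|v'|^{p-1}$ and $|v'|^p$ are $C^1$ for $r>0$.

Let $F$ be the primitive of $f$ vanishing at $0$, and $H:=|v'|^p/p'+F(v)$. Then $H'=-(N-1)|v'|^p/r$. So $|v'|$ has a limit at infinity, which must be zero, and
\begin{equation}\label{H}
H(r)=(N-1)\int_r^\infty|v'|^p\,\frac{dt}t>0 .
\end{equation}
At $r=0$ this gives $F(1)>0$, whence $\mu^p<p/q$. For large $r$ it bounds $-v'/v$ below by a positive constant, so $v$ decays exponentially. So does $v'$: for large $r$ we have $f(v)<0$, hence $|v'|$ decreases and $|v'(r)|\le v(r-1)$.

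\subsection{Poho\v zaev's identity and a convexity property}

Define
\begin{gather*}
Q:=\frac N\kappa r^N|v'|^p-Nr^{N-1}v|v'|^{p-1}+r^Nvf(v),\qquad Y:=\frac{N|v'|^{p-1}}{r\,v^{N/\kappa}},\\
\rho:=(r/r_0)^{p'},\qquad w:=v^{-1/m},\qquad V_s:=\int_0^\infty v^sr^{N-1}dr.
\end{gather*}
Note that $U^{-1/m}=1+\rho$. Differentiating and using \eqref{ode}, we find
\begin{gather}
Q'=r^N|v'|\Big[(l-p^*)\beta v^{l-1}-(q-p^*)v^{q-1}-(p^*-p)\mu^pv^{p-1}\Big],\label{Q}\\
Y'=\frac{NQ}{r^{N+1}v^{1+N/\kappa}},\qquad Y(0+)=1-\beta-\mu^p,\qquad\frac{dw}{d\rho}=Y^{1/(p-1)}.\label{Y}
\end{gather}

\begin{lemma}\label{poh}
We have $Q\ge0$. Consequently $Y$ is nondecreasing and $w$ is a convex function of $\rho$. Moreover,
\begin{equation}\label{Poh}
\frac{p^*-p}p\,\mu^pV_p+\frac{q-p^*}q\,V_q=\frac{l-p^*}l\,\beta V_l .
\end{equation}
\end{lemma}

\begin{proof}
The bracket in \eqref{Q}, divided by $v^{q-1}$, is an increasing function of $v$. Hence $Q'$ changes sign at most once, and then from plus to minus. Since $Q(0)=Q(\infty)=0$, we get $Q\ge0$. Identity \eqref{Poh} is $\int_0^\infty Q'\,dr=0$, because $\int_0^\infty r^N|v'|v^{s-1}dr=NV_s/s$.
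\end{proof}

\section{Limiting PDEs}\label{lim}

\subsection{Riccati form and the critical Emden--Fowler equation}

Let $\psi>0$ be radial with $\psi'<0$ and $-\Delta_p\psi=\mathcal V\psi^{p-1}$ for $r>0$. Put $X_\psi:=-r\psi'/\psi$ and $W_\psi:=X_\psi^{p-1}$. The equation is equivalent to
\begin{equation}\label{ric}
rW_\psi'=h(W_\psi)+r^p\mathcal V,\qquad h(W):=(p-1)W\big(W^{1/(p-1)}-\kappa\big).
\end{equation}
The function $h$ is strictly convex, with $h'(W)=pW^{1/(p-1)}-(p-1)\kappa$. Setting $K:=\kappa^{p-1}$, we have $h(0)=h(K)=0$ and $h'(K)=\kappa$. We denote by $h[W_1,W_2]$ the difference quotient of $h$, equal to $h'(W_1)$ if $W_1=W_2$. It increases in each variable.

For the solution $U$ of \eqref{EF},
\begin{equation}\label{ricU}
X_U=\frac{\kappa\rho}{1+\rho},\qquad rW_U'=h(W_U)+g_U,\qquad g_U:=r^pU^{p^*-p}.
\end{equation}
For $r\ge1$, each of $\kappa-X_U$, $K-W_U$ and $g_U$ is comparable to $r^{-p'}$.

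\subsection{The outer equation}

For $0<s\le1$ let $\omega(s)$ be $s^p$, $s^p\log(e/s)$ or $s^\kappa$ according as $p<\kappa$, $p=\kappa$ or $p>\kappa$. For $s\ge1$ let $\omega(s):=1$. Then $\omega$ is nondecreasing, $s^{-\kappa}\omega$ is nonincreasing, and
\begin{equation}\label{omega}
\omega(s)\sim s^\kappa\Big(1+\int_s^1t^{p-\kappa-1}dt\Big)\sim\int_0^s\omega(t)\frac{dt}t\qquad(0<s\le1).
\end{equation}

\begin{lemma}\label{outer}
The equation $sW'=h(W)-s^p$ has a solution $W_G=X_G^{p-1}>K$ on $(0,\infty)$ such that $\Omega:=X_G-\kappa$ satisfies $\Omega\sim\omega$ on $(0,1]$ and $\Omega(s)\sim s$ on $[1,\infty)$. If $p>\kappa$, then $s^{-\kappa}\Omega(s)$ has a positive limit as $s\to0$.
\end{lemma}

\begin{proof}
Define $\underline W>K$ by $h(\underline W)=s^p$. Let $\overline W:=\overline X^{p-1}$, where $\overline X:=\kappa+1+c_ps$ and $c_p:=(p-1)^{-1/p}$. Then $s\underline W'>h(\underline W)-s^p$ and
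$$h(\overline W)-s\overline W'=(p-1)\overline X^{p-2}\big[\overline X(\overline X-\kappa)-c_ps\big]>(p-1)\overline X^{p-1}c_ps>s^p.$$
So $\underline W<\overline W$, and the region between the two graphs is invariant as $s$ decreases. Take solutions starting in this region at $s=j$ and let $j\to\infty$ along a subsequence. We obtain a solution with $\underline W\le W_G\le\overline W$ on $(0,\infty)$. It satisfies $\max\{\kappa,c_ps\}<X_G\le\overline X$, which gives the claim for $s\ge1$.

On $(0,1]$ put $Z:=W_G-K\sim\Omega$ and $\theta:=h[K,W_G]-\kappa$. Then $0\le\theta\lesssim Z$ and $sZ'=(\kappa+\theta)Z-s^p$, so
$$s^{-\kappa}Z(s)=Z(1)\,e^{-\int_s^1\theta\,d\tau/\tau}+\int_s^1t^{p-\kappa-1}e^{-\int_s^t\theta\,d\tau/\tau}dt.$$
Dropping the exponentials gives $Z\lesssim\omega$. Hence $\int_0^1\theta\,d\tau/\tau<\infty$, and the same formula gives the remaining claims.
\end{proof}

We define $\Phi(s):=\exp\big(-\int_0^s\Omega\,dt/t\big)$ and $G:=s^{-\kappa}\Phi$. By \eqref{ric}, $G$ solves \eqref{out}. The function $\Phi$ decreases from $1$, decays exponentially, and satisfies $1-\Phi\lesssim\omega$. The next lemma, with $g=0$ and $\mu=1$, shows that $G$ is unique.

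\begin{lemma}\label{comp}
Let $\mu>0$, let $g\ge0$ be bounded and continuous, and let $W>0$ solve $rW'=h(W)+g-(\mu r)^p$ on $(0,\infty)$. Put $D(r):=W_G(\mu r)-W(r)$ and $b(r):=h[W(r),W_G(\mu r)]$. Then $b(r)\ge(p-1)\Omega(\mu r)$ and
\begin{equation}\label{D}
0\le D(r)=\int_r^\infty g(t)\,e^{-\int_r^tb\,d\tau/\tau}\,\frac{dt}t\le\sup_{t\ge r}\frac{g(t)}{b(t)} .
\end{equation}
\end{lemma}

\begin{proof}
We have $b\ge h[0,W_G]=(p-1)\Omega$ and $rD'=bD-g$. Suppose that $Z:=-D$ is positive at some point. From that point on, convexity gives
$$rZ'\ge h(W_G+Z)-h(W_G)\ge h(K+Z)>0.$$
As $h$ is superlinear, $Z$ blows up at a finite $r$, which is impossible. Thus $0\le D\le W_G$, and $D$ grows at most polynomially. The integrating factor $e^{-\int_r^tb\,d\tau/\tau}$ decays exponentially in $t$, so we may integrate the linear equation from infinity. This gives the formula for $D$. The last inequality holds because $\int_r^\infty b\,e^{-\int_r^tb\,d\tau/\tau}dt/t=1$.
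\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{near}: the leading term}\label{lead}

In this section $(q,\eps)\to(p^*,0)$, and $a,v,\beta,\mu$ are as in \eqref{resc}.

\subsection{Convergence to the Emden--Fowler profile}

\begin{lemma}\label{conv}
We have $\beta\to0$, $\mu\to0$ and $v\to U$ in $C^1_{loc}[0,\infty)$. Eventually $v'<0$ on $(0,\infty)$ and
\begin{equation}\label{upper}
v\le\big(1+C(\beta+\mu^p)\big)U\qquad\text{on }[0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
The parameters $\beta,\mu$ are bounded, and $H\le F(1)$ gives $|v'|\lesssim1$. By \eqref{ode}, any sequence has a subsequence along which $\beta\to\beta_0$, $\mu\to\mu_0$ and $v\to v_0\ge0$ in $C^1_{loc}[0,\infty)$. Since $\eps\to0$, we have $\beta_0\mu_0=0$. By Lemma \ref{poh} and \eqref{Q}, the limit $Q_0$ of $Q$ satisfies
\begin{equation}\label{Q0}
0\le Q_0(r)=\int_0^rt^N|v_0'|\big[(l-p^*)\beta_0v_0^{l-1}-(p^*-p)\mu_0^pv_0^{p-1}\big]dt.
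\end{equation}

Suppose that $\mu_0>0$. Then $\beta_0=0$ and \eqref{Q0} forces $v_0\equiv1$. Now \eqref{ode} gives $\mu_0=1$, contrary to $\mu_0^p\le p/p^*$. Hence $\mu_0=0$.

Suppose that $\beta_0>0$. If $v(r_*)=\frac12$, then \eqref{H} gives $F(\frac12)\le H(r_*)\lesssim1/r_*$. Since $\beta_0\le1$ and $l>p^*$, the number $F(\frac12)$ has a positive limit. So $r_*$ is bounded and $v_0\not\equiv1$. Pick $r_1$ with $v_0'(r_1)<0<v_0(r_1)$. Then $Y\ge Y(r_1)\ge c$ on $[r_1,\infty)$, and \eqref{Y} yields $v_0\lesssim r^{-\kappa}$. As $\kappa(p^*-1)>N$, equation \eqref{ode} gives $|v_0'|\lesssim r^{-\kappa-1}$. By the definition of $Q$ it follows that $Q_0(\infty)=0$. But by \eqref{Q0} the function $Q_0$ is nonnegative, nondecreasing and not identically zero. Hence $\beta_0=0$.

Now \eqref{Q} gives $Q=o(1)r^{N+1}$. By \eqref{Y}, $Y\to1$ and $w\to1+\rho$ uniformly on every interval $[0,r_1]$ on which $v_0>0$. So $v_0=U$ on such intervals, and by continuity on $[0,\infty)$. The last two claims follow from $Y\ge1-\beta-\mu^p$ and \eqref{Y}.
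\end{proof}

\subsection{A uniform approximation}

Write $X:=X_v$ and $W:=W_v$. By \eqref{ric},
$$rW'=h(W)+g-(\mu r)^p,\qquad g:=r^p(v^{q-p}-\beta v^{l-p})\ge0.$$
Below, $W_G$, $X_G$ and $\Omega$ are evaluated at $\mu r$, and $D,b$ are as in Lemma \ref{comp}. Set
\begin{equation}\label{chi}
\chi(r):=\log\frac{v(r)}{U(r)\Phi(\mu r)},\qquad\text{so that}\qquad-r\chi'=(X-X_G)+(\kappa-X_U).
\end{equation}
Fix $W_0\in(0,K)$ so close to $K$ that $b_0:=h'(W_0)>\max\{0,\kappa-p'\}$.

\begin{lemma}\label{unif}
There is a fixed $R\ge1$ such that eventually, for all $r\ge R$,
\begin{equation}\label{tail}
W>W_0,\qquad W_U>W_0,\qquad D+|r\chi'|\lesssim r^{-p'+\kappa|q-p^*|}.
\end{equation}
Consequently $\chi\to0$ uniformly on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $\bar g(r):=r^{-p'+\kappa|q-p^*|}$. By \eqref{upper}, $g\lesssim\bar g\le r^{-p'/2}$ for $r\ge1$. The definition of $Q$ can be written as
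$$Q=r^{N-p}v^p\Big[\frac N{N-p}h(W)+g-(\mu r)^p\Big],$$
so $Q\ge0$ implies $h(W)\ge-g$. Since $h(W_0)<0$, we can fix $R\ge1$ such that $W_U(R)>W_0$ and $g<-h(W_0)$ on $[R,\infty)$. Then $W$ does not take the value $W_0$ on $[R,\infty)$. As $W(R)\to W_U(R)$, we get $W>W_0$ there.

On $[R,\infty)$ we therefore have $b\ge\max\{b_0,(p-1)\Omega\}\gtrsim1+\mu r\sim X_G$. By \eqref{D}, $D\lesssim\bar g/X_G$. Using $1-t^{1/(p-1)}\lesssim1-t$ on $[0,1]$ with $t=W/W_G$, we obtain
$$0\le X_G-X\lesssim DX_G^{2-p}\lesssim\bar g\,X_G^{1-p}\lesssim\bar g.$$
With \eqref{chi} this proves \eqref{tail}. Finally, $\chi\to0$ locally uniformly by Lemma \ref{conv}, and $\int_r^\infty|\chi'|\,dt\lesssim r^{-p'/2}$ for $r\ge R$.
\end{proof}

\begin{lemma}\label{norms}
We have $V_q\to I_{p^*}$, $V_l\to I_l$ and $\mu^pV_p\simeq M(\mu)$.
\end{lemma}

\begin{proof}
The first two limits follow from Lemma \ref{conv} by dominated convergence. By Lemma \ref{unif},
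$$V_p\simeq\int_0^\infty U^p\,\Phi(\mu r)^p\,r^{N-1}dr,\qquad\text{where}\qquad U^pr^{N-1}=r_0^{\kappa p}\,r^{p-\kappa-1}\Big(\frac\rho{1+\rho}\Big)^{mp}.$$
If $p<\kappa$, the integral tends to $I_p$. If $p=\kappa$, it equals $r_0^N\log(1/\mu)+O(1)$. If $p>\kappa$, the substitution $s=\mu r$ shows that it is asymptotic to $r_0^{\kappa p}J\mu^{\kappa-p}$.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{near}]
In \eqref{reduced}, put the term with the factor $q-p^*$ on the side where it is nonnegative. Let $\Psi(a)$ be the quotient of the resulting left and right sides. Since $\mu M'/M\ge\min\{p-1,\kappa\}$, we have $a\Psi'/\Psi\le-c$ for all $a>0$, whatever the sign of $q-p^*$. By \eqref{Poh} and Lemma \ref{norms}, $\Psi(u_{q,\eps}(0))\to1=\Psi(a_{q,\eps})$. Hence $u_{q,\eps}(0)\simeq a_{q,\eps}$.

Lemma \ref{unif} gives the uniform formula with $u_{q,\eps}(0)$ in place of $a_{q,\eps}$. These may be interchanged because $0\le X_U\le\kappa$.

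Let now $\eps=0$, so that $\mu=0$. Again $u\le1$, and \eqref{H} holds. The function $Q/r$ is integrable at infinity by the inequalities of Hardy and Sobolev, and $Q$ is monotone for large $r$ by \eqref{Q}. So $Q(\infty)=0$, and the proofs of Lemmas \ref{poh} and \ref{conv} apply with the terms containing $\mu$ omitted. Then \eqref{Poh} and dominated convergence show that $\beta=a^{l-q}$ is asymptotic to the right side of \eqref{zero}. This implies $a^{q-p^*}\to1$, and \eqref{zero} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $q=p^*$, identity \eqref{Poh} and Lemma \ref{norms} give
\begin{equation}\label{balance}
\beta V_l=k\mu^pV_p,\qquad\beta I_l\simeq kM(\mu),\qquad\text{where }\beta=a^{l-p^*},\quad\mu=\eps^{1/p}a^{-1/m}.
\end{equation}
If $p\ne\kappa$, this says that $a\simeq a_\eps$. If $p=\kappa$, then $\log\beta\simeq p\log\mu$, and $\eps=\mu^p\beta^{(p^*-p)/(l-p^*)}$ gives $\log\frac1\mu\simeq\frac{l-p^*}{p(l-p)}\log\frac1\eps$. Again $a\simeq a_\eps$. Formula \eqref{profile} follows from Lemma \ref{unif}.

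It suffices to prove the convergence statements for $v$ and $U$. Convergence in $L^s$ follows from Lemma \ref{conv}. For $r\ge1$ we have $|v'|\le X_Gv/r\lesssim(1+\mu r)\Phi(\mu r)U/r\lesssim r^{-\kappa-1}$, so $v\to U$ in $D^{1,p}$ by dominated convergence. By \eqref{ode} the fields $|\nabla v|^{p-2}\nabla v$ are uniformly Lipschitz. Hence $\nabla v$ is locally bounded in the H\"older space of exponent $\min\{1,\frac1{p-1}\}$, and convergence in $C^{1,\gamma}_{loc}$ follows.

For \eqref{energy} we use the following facts from \cite[Section 3.2 and Lemma 5.1]{AMM}. Groundstates satisfy $N\mathcal E_\eps(u_\eps)=\|\nabla u_\eps\|_p^p=S_\eps^{N/p}$, where $S_\eps\to S_*$ and
$$S_\eps^{-p^*/p}=\sup_{0\ne\psi\in W^{1,p}(\R^N)}\ \frac{p^*\int\tilde F_\eps(\psi)\,dx}{\|\nabla\psi\|_p^{p^*}},$$
the supremum being attained at $u_\eps$. Here $\tilde F_\eps(t)=t^q/q-t^l/l-\eps t^p/p$ on $[0,1]$, continued by zero for $t<0$ and by its tangent line for $t>1$.

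Being a supremum of affine functions of $\eps$, the function $S_\eps^{-p^*/p}$ is convex and hence locally Lipschitz. Where it is differentiable, its derivative is $-\frac{p^*}p\|u_\eps\|_p^p\|\nabla u_\eps\|_p^{-p^*}$. Therefore, for almost every small $\eps$,
$$\frac d{d\eps}\Big(\frac1NS_\eps^{N/p}\Big)=\frac1p\|u_\eps\|_p^p=\frac{\|u_\eps\|_l^l}{pk\eps}\simeq\frac{\|U\|_l^l}{pk}\,\frac{a_\eps^{l-p^*}}\eps .$$
By \eqref{aeps}, $\int_0^\eps a_t^{l-p^*}dt/t\simeq\big(\frac p\nu+\frac{p^*-p}{l-p^*}\big)a_\eps^{l-p^*}$. Integration gives \eqref{energy}.
\end{proof}

\section{Proof of Theorem \ref{rem}: the remainder}\label{second}

In this section $q=p^*$. By \eqref{balance}, $\mu\sim\mu_\eps$ and $\mu^p\lesssim\beta\sim\omega(\mu)$. For any fixed $r_1>0$ we have
\begin{equation}\label{Theta}
\mu^i\int_{r_1}^{1/\mu}r^{i-j-1}dr\sim\Theta(i,j).
\end{equation}
If $p\ne\kappa$, then \eqref{aeps} and the first identity in \eqref{balance} give
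\begin{equation}\label{Delta}
\Big(\frac a{a_\eps}\Big)^{l-p^*+\nu/m}=\frac{\beta I_l}{kM(\mu)}=1-\frac{I_l}{V_l}\,\mathcal R,\qquad\mathcal R:=\frac{V_l}{I_l}-\frac{\mu^pV_p}{M(\mu)} .
\end{equation}
So \eqref{rem1} is equivalent to the same two-sided bounds for $\mathcal R$.

\subsection{Refined pointwise estimates}

\begin{lemma}\label{inner}
For all $r\ge0$ we have $|v-U|\lesssim(\beta+\omega(\mu r))U\lesssim\beta(1+r^\kappa)U$. Moreover $|V_l-I_l|\lesssim\beta$, and \eqref{rem3} holds.
\end{lemma}

\begin{proof}
For $r\ge1/\mu$ the first inequality follows from \eqref{upper}. On $[0,1/\mu]$ we have $v\sim U$ by Lemma \ref{unif}. For $r\le1$, \eqref{Q} gives $Q\lesssim\beta r^{N+1}$, so $Y'\lesssim\beta$. For $1\le r\le1/\mu$ we integrate \eqref{Q} from infinity and use $X\le X_G$ and \eqref{omega}:
$$Q(r)\lesssim\mu^p\int_r^\infty Xv^pt^{N-1}dt\lesssim\mu^\kappa\int_{\mu r}^\infty s^{p-\kappa-1}(1+s)\Phi(s)^pds\lesssim r^{-\kappa}\omega(\mu r).$$
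Hence $rY'\lesssim\omega(\mu r)$ there. It follows that $|Y-1|\lesssim\beta+\omega(\mu r)$ and $Y\sim1$ on $(0,1/\mu]$. By \eqref{Y} the same bound holds for $|w/(1+\rho)-1|$, and so for $|v/U-1|$.

The second inequality holds because $\omega(\mu r)\le\omega(\mu)\max\{1,r^\kappa\}$. It implies $\|v-U\|_\infty\lesssim\beta$, and also $|V_l-I_l|\lesssim\beta$ since $\kappa(l-1)>N$. Finally, $Y\le1-\beta+C\beta r\le1-\beta/2$ on a fixed interval $(0,r_1]$. By \eqref{Y}, $v(r_1)-U(r_1)\gtrsim\beta$.
\end{proof}

\begin{lemma}\label{fine}
Let $\eta:=\int_1^\infty r^{-p'-1}\omega(\mu r)\,dr$. Then
\begin{equation}\label{chi1}
|r\chi'|\lesssim r^{-p'}\omega(\mu r)\quad(r\ge R),\qquad\|\chi\|_\infty\lesssim\eta .
\end{equation}
If $p>2$, then in addition
\begin{equation}\label{chi2}
\chi\le C\beta\quad\text{on }[0,\infty),\qquad\chi\le C\beta-c\eta\quad\text{on }[1/\mu,\infty).
\end{equation}
\end{lemma}

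\begin{proof}
On $[0,R]$ we have $|\chi|\lesssim\beta\lesssim\eta$ by Lemma \ref{inner}. For $r\ge R$ put
$$A:=K-W_U\sim r^{-p'},\qquad\widetilde W:=W_G-A>W_0,\qquad E:=W-\widetilde W=A-D.$$
By \eqref{tail}, $|E|\lesssim r^{-p'}$. Subtracting the Riccati equations for $W_G$ and $W_U$ from that for $W$, we get
\begin{equation}\label{E}
rE'=\tilde bE-T-(g_U-g),
\end{equation}
where $\tilde b:=h[W,\widetilde W]\in[b_0,h'(W_G)]$ and
$$T:=h(W_G)+h(W_U)-h(\widetilde W)=\int_0^A\big(h'(W_G-t)-h'(K-t)\big)dt>0 .$$
On $[R,2/\mu]$ we have $\tilde b\lesssim1$ and $T\sim r^{-p'}\omega(\mu r)$. By Lemma \ref{inner} and \eqref{upper},
$$|g_U-g|\lesssim r^{-p'}\omega(\mu r),\qquad g_U-g\ge-C\beta r^{-p'}\qquad(r\ge R).$$
With $\alpha:=1/(p-1)$, formula \eqref{chi} reads
\begin{equation}\label{split}
-r\chi'=\big(W^\alpha-\widetilde W^\alpha\big)+\alpha\int_0^A\big((K-t)^{\alpha-1}-(W_G-t)^{\alpha-1}\big)dt .
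\end{equation}
The first term on the right is $E$ times a positive factor, which is comparable to $1$ on $[R,1/\mu]$. On this interval the second term is $O(r^{-p'}\omega(\mu r))$.

Let $R\le r\le1/\mu$ and integrate \eqref{E} over $[r,1/\mu]$. Since $\omega(\mu t)\le(t/r)^\kappa\omega(\mu r)$ for $t\ge r$, and $b_0+p'>\kappa$,
$$|E(r)|\lesssim\mu^{p'}(\mu r)^{b_0}+r^{-p'}\omega(\mu r)\int_r^\infty\Big(\frac tr\Big)^{\kappa-p'-b_0}\frac{dt}t\lesssim r^{-p'}\omega(\mu r).$$
This proves the first bound in \eqref{chi1} on $[R,1/\mu]$. For $r\ge1/\mu$ it is \eqref{tail}. The second bound follows by integration.

Now let $p>2$. Then on all of $[R,\infty)$ the factor above is bounded and the second term in \eqref{split} is nonnegative. Integrating \eqref{E} from infinity gives
$$E(r)\ge\int_r^{2r}T(t)\,e^{-\int_r^t\tilde b\,d\tau/\tau}\,\frac{dt}t-C\beta r^{-p'} .$$
Hence $-r\chi'\ge c\,r^{-p'}\omega(\mu r)\mathbf 1_{\{r\le1/\mu\}}-C\beta r^{-p'}$ for $r\ge R$. Since $\int_R^{1/\mu}r^{-p'-1}\omega(\mu r)\,dr\sim\eta$, this gives \eqref{chi2}.
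\end{proof}

\subsection{The case $1<p\le\sqrt N$}

\begin{lemma}\label{cross}
If $N/\kappa<s<l$, then $V_s/I_s\le V_l/I_l$. If $p<\kappa$, then $\mathcal R\sim\Theta(p,\kappa-p)$.
\end{lemma}

\begin{proof}
The function $\psi(t):=t^s/I_s-t^l/I_l$ increases on an interval $(0,t_0)$ and decreases for $t>t_0$. For every dilation $\widehat U=U(\cdot/\Lambda)$ we have $\int_0^\infty\psi(\widehat U)r^{N-1}dr=0$. In particular $t_0<1$. Choose $r_1$ and $\Lambda$ with $v(r_1)=\widehat U(r_1)=t_0$.

The function $\widehat U^{-1/m}$ is affine in $\rho$ and agrees with the convex function $w$ at $r=0$ and $r=r_1$. Hence $v\ge\widehat U\ge t_0$ on $[0,r_1]$ and $v\le\widehat U\le t_0$ on $[r_1,\infty)$. So the integrand in
\begin{equation}\label{psi}
\frac{V_l}{I_l}-\frac{V_s}{I_s}=\int_0^\infty\big(\psi(\widehat U)-\psi(v)\big)r^{N-1}dr
\end{equation}
is nonnegative. This proves the first claim.

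Let $p<\kappa$. Then $\mathcal R$ is the left side of \eqref{psi} with $s=p$. By Lemma \ref{inner} and \eqref{Theta},
$$\mathcal R\lesssim\int_0^\infty(\beta+\omega(\mu r))U^pr^{N-1}dr\lesssim\Theta(p,\kappa-p).$$
For the lower bound, note that $r_1$ converges, $\Lambda\to1$ and $\beta\sim\mu^p$. By \eqref{Q} and \eqref{upper} there is a fixed large $R_1>r_1$ such that $-Q'\gtrsim\mu^pr^N|v'|v^{p-1}$ on $[R_1,\infty)$. Thus $Q\gtrsim\mu^pr^Nv^p$ there. On $[R_1,1/\mu]$ we have $Y\sim1$ and $v\sim U$, so \eqref{Y} gives $\rho\,d^2w/d\rho^2\sim rY'\gtrsim(\mu r)^p$.

The function $w-\widehat U^{-1/m}$ is nonnegative and nondecreasing for $r\ge r_1$. Integrating twice, we find $w-\widehat U^{-1/m}\gtrsim\rho(\mu r)^p$ on $[2R_1,1/\mu]$. On this interval, therefore, $\widehat U-v\gtrsim(\mu r)^pU$ and $\psi(\widehat U)-\psi(v)\gtrsim(\mu r)^pU^p$. Now \eqref{psi} and \eqref{Theta} give $\mathcal R\gtrsim\Theta(p,\kappa-p)$.
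\end{proof}

This proves \eqref{rem1} for $p<\sqrt N$.

Let $p=\sqrt N$ and $L:=\log(1/\eps)$. Both $\eta$ and $\beta$ are bounded by a positive power of $\mu$. Lemmas \ref{inner} and \ref{fine}, the proof of Lemma \ref{norms} and \eqref{balance} give
$$\beta=\frac{kr_0^N}{I_l}\,\mu^p\Big(\log\frac1\mu+O(1)\Big).$$
Inserting this in $\eps=\mu^p\beta^{(p^*-p)/(l-p^*)}$, we get $L=\frac{p(l-p)}{l-p^*}\log\frac1\mu-\frac{p^*-p}{l-p^*}\log L+O(1)$. Since $\beta\mu^{-p}=a^{l-p}/\eps$, it follows that
$$\Big(\frac a{a_\eps}\Big)^{l-p}=1+\frac{p^*-p}{l-p^*}\,\frac{\log L}L+O\Big(\frac1L\Big),$$
which proves \eqref{rem2}.

\subsection{The case $\sqrt N<p<N$}

Here $\beta/\mu^\kappa$ has a positive limit and $\eta\sim\Theta(\kappa,p')$. Let $\bar\chi$ be the mean of $\chi$ with respect to the probability measure $\pi$ proportional to $U^p\Phi(\mu r)^pr^{N-1}dr$. The substitution $s=\mu r$ shows that $\pi([1/\mu,\infty))\ge c$, while the measure of each bounded interval tends to zero. Put
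$$\zeta:=1-\frac{\mu^p}{M(\mu)}\int_0^\infty U^p\Phi(\mu r)^pr^{N-1}dr,\qquad\Xi:=\frac{V_l}{I_l}-1-p\bar\chi .$$
We have $M(\mu)=r_0^{\kappa p}\mu^p\int_0^\infty r^{p-\kappa-1}\Phi(\mu r)^pdr$ and $1-(\frac\rho{1+\rho})^{mp}\sim(1+r)^{-p'}$. Therefore
$$\zeta\sim\mu^{p-\kappa}\int_0^\infty\frac{r^{p-\kappa-1}}{(1+r)^{p'}}\,\Phi(\mu r)^pdr\sim\Theta(p-\kappa,p').$$
Since $\mu^pV_p/M(\mu)=(1-\zeta)\int e^{p\chi}d\pi$, Lemmas \ref{inner} and \ref{fine} give
$$\mathcal R=\zeta+\Xi+O(\eta^2+\zeta\eta),\qquad|\Xi|\lesssim\eta .$$
Now $\zeta+\eta\sim\Theta(p',\min\{\kappa,p-\kappa\})$, so the upper bound in \eqref{rem1} follows. For the lower bound it is enough to show that either $\eta=o(\zeta)$ or $\Xi\gtrsim\eta$.

\smallskip\noindent\emph{Case $\kappa\ge p'$.} Then $p>p'$, that is $p>2$, and $\beta=o(\eta)$. By \eqref{chi2}, $\bar\chi\le C\beta-c\eta$. Hence $\Xi\gtrsim\eta$.

\smallskip\noindent\emph{Case $p/2<\kappa<p'$.} Then $\eta\sim\mu^\kappa$ and $\zeta\sim\mu^{p-\kappa}$, so $\eta=o(\zeta)$.

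\smallskip\noindent\emph{Case $\kappa<p'$ and $\kappa\le p/2$.} Then $\eta\sim\beta$, and $V_l/I_l-1$ and $p\bar\chi$ may be of the same order and sign. The following lemma shows that they do not cancel, and so completes the proof of Theorem \ref{rem}.

\begin{lemma}
If $\kappa<p'$ and $\kappa\le p/2$, then $\liminf\Xi/\beta>0$.
\end{lemma}

\begin{proof}
Put $z:=1+m(l-p^*)>1$ and $\tau:=\kappa/p$. The assumptions give $m<1$ and $\tau\le\frac12$. The latter means $p(p+1)\ge2N\ge4$, so $p>\frac32$ and $n>\frac23$. We also have $\kappa=m+\tau$ and $m(1+m)=n\tau$.

\smallskip\noindent\emph{Step 1: the first order correction.} Recall that $\mu^p=o(\beta)$, and that $Y'\lesssim\beta$ on bounded intervals. By \eqref{Q} and \eqref{Y} we have, locally uniformly, $Q/\beta\to r_0^NQ_1$, $(Y-1)/\beta\to y$ and $(v/U-1)/\beta\to v_1$. As functions of $\rho$, these limits are
\begin{gather*}
Q_1=(z-1)\int_0^\rho\frac{t^n\,dt}{(1+t)^{N+z}},\qquad y=-1+n\int_0^\rho\frac{(1+t)^{N-1}}{t^{n+1}}\,Q_1(t)\,dt,\qquad v_1=-\frac\tau{1+\rho}\int_0^\rho y\,dt .
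\end{gather*}

\smallskip\noindent\emph{Step 2: the term $V_l/I_l-1$.} By Lemma \ref{inner} and dominated convergence, $(V_{p^*}/I_{p^*}-1)/\beta$ tends to $\xi:=p^*I_{p^*}^{-1}\int_0^\infty U^{p^*}v_1r^{N-1}dr$. This number is the same for all families of solutions, so we may compute it along groundstates. Testing \eqref{P} with $u_\eps$ and using \eqref{balance} gives
$$\|u_\eps\|_{p^*}^{p^*}=N\mathcal E_\eps(u_\eps)+(1+1/k)\|u_\eps\|_l^l .$$
Since $S_*^{N/p}=\|U\|_{p^*}^{p^*}$ and $ml=N+z-1$, formula \eqref{energy} yields
$$\xi=\frac{I_l}{I_{p^*}}\Big[\frac Nl\Big(1+\frac{z-1}\kappa\Big)+1+\frac1k\Big]=\frac{\B(n,z+m)}{\B(n,1+m)}\,\frac{N(z+m)}{N+z-1}.$$
By Lemma \ref{cross} with $s=p^*$,
\begin{equation}\label{xi}
\liminf\frac{V_l/I_l-1}\beta\ge\xi=N\B(N,z)\,z\,\varphi(z),\qquad\varphi(z):=\frac{\Gamma(z+m+1)}{\Gamma(z+1)\Gamma(m+1)} .
\end{equation}

\smallskip\noindent\emph{Step 3: the term $\bar\chi$.} Let
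$$P(t):=n\sum_{j=0}^{N-1}\binom{N-1}j\frac{t^{m-j}}{j-m}.$$
Then $P'=-nt^{-n-1}(1+t)^{N-1}$, and $P=-\frac nmt^m+o(1)$ at infinity because $m<1$. Integration by parts gives $y=-1+\int_0^\rho Q_1'P\,dt-Q_1P$. We have $Q_1(\infty)-Q_1(\rho)=O(\rho^{-m-z})$ and $\int_0^\infty Q_1'\,t^{-n}(1+t)^Ndt=1$. Hence, for some $c_1\in\R$,
$$y=c_1\rho^m+y_\infty+o(1)\quad(\rho\to\infty),\qquad y_\infty:=\int_0^\infty Q_1'(t)\Big(P(t)-\frac{(1+t)^N}{t^n}\Big)dt .$$
Consequently $v_1=c_2\rho^m-\tau y_\infty+o(1)$ for some $c_2\in\R$.

By Step 1 and the last claim of Lemma \ref{outer}, $\chi/\beta\to v_1+c_3\rho^m$ locally uniformly, for some $c_3$. By \eqref{chi1}, $\int_r^\infty|\chi'|\,dt\lesssim\beta r^{\kappa-p'}$ for $r\ge R$. So $v_1+c_3\rho^m$ has a finite limit at infinity, which can only be $-\tau y_\infty$. Since the $\pi$-measure of bounded intervals tends to zero, $\bar\chi/\beta$ converges to the same limit. Thus $p\bar\chi/\beta\to-\kappa y_\infty$.

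Comparing coefficients, and discarding the positive terms with $j\ge2$, we find
$$P(t)-\frac{(1+t)^N}{t^n}=(m+1)\sum_{j=0}^{N-1}\binom{N-1}j\frac{t^{m+1-j}}{j-1-m}\ge-t^{m+1}-\frac{(N-1)(m+1)}m\,t^m .$$
Since $(z-1)\B(N+1,z-1)=N\B(N,z)$, it follows that
\begin{equation}\label{yinf}
\lim\frac{p\bar\chi}\beta\le\kappa\B(N,z)\Big[N+\frac{(N-1)(m+1)}m(z-1)\Big]=N\B(N,z)\big[(1+m+\tau)z-1\big].
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.} By \eqref{xi} and \eqref{yinf} it remains to show that $\varphi(z)+1/z>1+m+\tau$ for $z\ge1$. We have $\varphi(1)=1+m$ and, since $m<1$,
$$\frac{\varphi'(z)}{\varphi(z)}=\sum_{j\ge1}\frac m{(z+j)(z+j+m)}\ge\frac m{z+1}.$$
So $\varphi(z)\ge(1+m)\big(\frac{z+1}2\big)^m\ge1+m+n\tau\log\frac{z+1}2$. Using $n>\frac23$, $1\ge2\tau$ and $\log\frac{z+1}4\ge1-\frac4{z+1}$, we conclude that
\begin{align*}
\varphi(z)+\frac1z-1-m&\ge\frac{2\tau}3\Big(\log\frac{z+1}2+\frac3z\Big)\ge\frac{2\tau}3\Big(1+\log2-\frac{z-3}{z(z+1)}\Big)\\
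&\ge\frac{2\tau}3\Big(1+\log2-\frac1{12}\Big)>\tau.\qedhere
\end{align*}
\end{proof}

\appendix

\section{Radial symmetry}\label{app}

Let $u^t$, $t\ge0$, be Brock's continuous Steiner symmetrisation, in a given direction, of a continuous function $u\ge0$ vanishing at infinity. We use the following results of \cite{Br1}. They are collected in \cite[Section 2]{Br2}, whose truncation argument we also follow. Statement (c) combines Theorems 6.1 and 6.2 of \cite{Br1}.
\begin{itemize}
\item[(a)] The functions $u^t$ and $u$ are equimeasurable. If $\psi$ is bounded and nondecreasing with $\psi(0)=0$, then $(\psi\circ u)^t=\psi\circ u^t$.
\item[(b)] If $u$ is Lipschitz with compact support, then so is $u^t$. Moreover $\|u^t-u\|_\infty\le Ct$ with $C$ independent of $t$, and $\|\nabla u^t\|_p\le\|\nabla u\|_p$.
\item[(c)] Let $u$ be as in (b) and of class $C^1$ in $\{u>0\}$. Suppose that $\|\nabla u\|_p^p-\|\nabla u^t\|_p^p=o(t)$ as $t\to0$, in every direction. Then $\{u>0,\ \nabla u\ne0\}$ is a disjoint union of at most countably many open annuli $\{r_j<|x-x_j|<R_j\}$ with $r_j\ge0$. In each of them $u$ is a function of $|x-x_j|$ with negative derivative.
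\end{itemize}

\begin{proof}[Proof of Proposition \ref{sym}]
Here $\eps$ is fixed and constants may depend on $u$. Let $f_\eps(s):=s^{q-1}-s^{l-1}-\eps s^{p-1}$, let $F_\eps$ be its primitive vanishing at $0$, and write $[u]_c:=(u-c)_+$. Testing the equation with $[u]_c$, $c>0$, gives
$$\int_{\{u>c\}}|\nabla u|^p\,dx=\int f_\eps(u)[u]_c\,dx .$$
Outside a ball we have $f_\eps(u)\le-\frac\eps2u^{p-1}$, so letting $c\to0$ shows that $u\in W^{1,p}(\R^N)$. The identity also shows that $f_\eps$ is positive somewhere in $(c,\max u]$ for every $c<\max u$. Since $f_\eps(s)/s^{p-1}$ first increases and then decreases, $f_\eps$ has exactly two positive zeros $s_1<s_2<1$, and $u\le s_2$. Thus $f_\eps(u)<0$ exactly where $u<s_1$.

\smallskip\noindent\emph{Step 1: local symmetry.} Fix $c\in(0,s_1)$ and a direction, and put $\mathcal D_c(t):=\|\nabla[u]_c\|_p^p-\|\nabla[u^t]_c\|_p^p\ge0$. For $0<\sigma<c$, (a) and (b) applied to $\min\{[u]_\sigma,c-\sigma\}$ give $\mathcal D_\sigma\ge\mathcal D_c$. Test the equation with $[u^t]_\sigma-[u]_\sigma$ and use Young's inequality:
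$$\int f_\eps(u)\big([u^t]_\sigma-[u]_\sigma\big)dx\le-\frac1p\mathcal D_c(t)+\frac1{p'}\int_{\{u\le\sigma\}}|\nabla u|^pdx .$$
Since $f_\eps(u)\in L^{p'}$ and $u,u^t\in L^p$, we may let $\sigma\to0$. Using $\int F_\eps(u^t)\,dx=\int F_\eps(u)\,dx$, we obtain
$$\frac1p\mathcal D_c(t)\le\int\big[F_\eps(u^t)-F_\eps(u)-f_\eps(u)(u^t-u)\big]dx .$$
Choose $\delta>0$ such that $F_\eps$ is concave on $[0,3\delta]$. By (b), $|[u^t]_\delta-[u]_\delta|\le Ct<\delta$ for small $t$. On $\{u\le2\delta\}$ we thus have $u^t\le3\delta$, and the integrand is nonpositive. On the bounded set $\{u>2\delta\}$ we have $|u^t-u|\le Ct$, and the integrand is $O(t^2)$. Hence $\mathcal D_c(t)=O(t^2)$ and (c) applies to $[u]_c$.

\smallskip\noindent\emph{Step 2: $u=c$ on the outer boundary of each annulus.} The annuli are open and disjoint, so $\nabla u=0$ at each of their boundary points where $u>c$. This includes the inner boundaries. In the $j$-th annulus, therefore,
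$$r^{N-1}|u'|^{p-1}=\int_{r_j}^rf_\eps(u)\,s^{N-1}ds>0,$$
and so $u(r_j)>s_1$.

Suppose that $u(R_j)>c$. Then $u'(R_j)=0$, which forces $u(R_j)<s_1$. Take a small ball $B$ centred on the outer sphere, in which $c<u<c'$ for some $c'<s_1$. Every annulus meeting $B$ has $u>s_1$ on its inner boundary and $u<c'$ on its outer one. By uniform continuity it contains a ball of fixed radius, so there are only finitely many such annuli.

Since $f_\eps(u)\ne0$ in $B$, the critical set of $u$ has no interior there. So $B$ is covered by the closures of these annuli. The part of the $j$-th outer sphere lying in $B$ is then covered by the outer spheres of the others. This is impossible, because disjoint annuli have different outer spheres, and finitely many different spheres cannot cover a spherical cap.

\smallskip\noindent\emph{Step 3: conclusion.} Let $\nabla u(x_0)\ne0$. As $c\downarrow0$, the annulus containing $x_0$ increases and keeps its centre and inner radius. By Step 2 and the positivity of $u$, its outer radius tends to infinity. So every component of $\{\nabla u\ne0\}$ is the complement of a closed ball or of a point, and $u$ is radially decreasing in it. Any two such sets intersect. Hence there is only one component, and $u$ is constant on its complement.
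\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM} W. Albalawi, C. Mercuri and V. Moroz, \emph{Groundstate asymptotics for a class of singularly perturbed $p$-Laplacian problems in $\R^N$}, Ann. Mat. Pura Appl. \textbf{199} (2020), 23--63. Statement numbers refer to arXiv:1807.10365.

\bibitem{AP} F. V. Atkinson and L. A. Peletier, \emph{Emden--Fowler equations involving critical exponents}, Nonlinear Anal. \textbf{10} (1986), 755--776.

\bibitem{BL} H. Berestycki and P.-L. Lions, \emph{Nonlinear scalar field equations. I. Existence of a ground state}, Arch. Rational Mech. Anal. \textbf{82} (1983), 313--345.

\bibitem{Br1} F. Brock, \emph{Continuous rearrangement and symmetry of solutions of elliptic problems}, Proc. Indian Acad. Sci. Math. Sci. \textbf{110} (2000), 157--204.

\bibitem{Br2} F. Brock, \emph{Symmetry for a general class of overdetermined elliptic problems}, arXiv:1512.05126.

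\bibitem{DPR} L. Damascelli, F. Pacella and M. Ramaswamy, \emph{Symmetry of ground states of $p$-Laplace equations via the moving plane method}, Arch. Ration. Mech. Anal. \textbf{148} (1999), 291--308.

\bibitem{DiB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. \textbf{7} (1983), 827--850.

\bibitem{GPPS} F. Gazzola, L. A. Peletier, P. Pucci and J. Serrin, \emph{Asymptotic behavior of ground states of quasilinear elliptic problems with two vanishing parameters, Part II}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{20} (2003), 947--974.

\bibitem{GS} F. Gazzola and J. Serrin, \emph{Asymptotic behavior of ground states of quasilinear elliptic problems with two vanishing parameters}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{19} (2002), 477--504.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, in: Mathematical Analysis and Applications, Part A, Academic Press, 1981, 369--402.

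\bibitem{KP} M. C. Knaap and L. A. Peletier, \emph{Quasilinear elliptic equations with nearly critical growth}, Comm. Partial Differential Equations \textbf{14} (1989), 1351--1383.

\bibitem{LR} M. Lewin and S. Rota Nodari, \emph{The double-power nonlinear Schr\"odinger equation and its generalizations: uniqueness, non-degeneracy and applications}, Calc. Var. Partial Differential Equations \textbf{59} (2020), Paper No. 197.

\bibitem{MM} V. Moroz and C. B. Muratov, \emph{Asymptotic properties of ground states of scalar field equations with a vanishing parameter}, J. Eur. Math. Soc. \textbf{16} (2014), 1081--1109.

\bibitem{MV} C. B. Muratov and E. Vanden-Eijnden, \emph{Breakup of universality in the generalized spinodal nucleation theory}, J. Stat. Phys. \textbf{114} (2004), 605--623.

\bibitem{Tol} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations \textbf{51} (1984), 126--150.

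\end{thebibliography}
\end{document}
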